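\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sT}{\mathtt{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
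\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}

\title{Integrability of Graded Bundles\\ in the Category of Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruce, Grabowska and Grabowski showed that a weighted Lie algebroid integrates to a weighted Lie groupoid, provided that it is integrable as a Lie algebroid. We determine, in every degree, when this proviso holds. To each leaf of the base algebroid we attach a second cohomology class with values in a finite-dimensional representation. A weighted Lie algebroid is integrable if and only if its base is integrable and these classes have no spherical periods, and it suffices to test a dense set of leaves. Such a criterion was previously available for $\VB$-algebroids. We also pass from gradings to filtrations and solve the integration problem for infinitesimally multiplicative weightings along arbitrary subalgebroids. These always integrate along a source simply-connected subgroupoid, while in general there is an explicit holonomy obstruction, which can be non-trivial even for the pair groupoid of the plane.

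\medskip\noindent\emph{2020 Mathematics Subject Classification:} 22A22; 53D17; 58A50; 58H05
\end{abstract}

\section{Introduction}

Lie's third theorem fails for Lie algebroids, and Crainic and Fernandes \cite{CF} traced the failure to the monodromy groups. A Lie algebroid with additional structure therefore raises two questions. One is whether the structure passes to an integrating groupoid. The other is whether such a groupoid exists, and here one hopes that the structure turns the general monodromy condition into something simpler.

The structure considered in this paper is a grading. Grabowski and Rotkiewicz \cite{GR} identified smooth actions of the monoid $(\R,\cdot)$ with \emph{graded bundles}, of which vector bundles and higher tangent bundles are the basic examples. A Lie algebroid $D$ on which this monoid acts by morphisms is a \emph{weighted Lie algebroid}, and the fixed points form its \emph{base} algebroid~$A$. Bruce, Grabowska and Grabowski \cite[Theorem~4.5]{BGG} answered the first question: if $D$ is integrable, then its source simply-connected integration is a weighted Lie groupoid. They explicitly set the second question aside.

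Both answers are known when the grading is a vector bundle structure, that is, for $\VB$-algebroids. The first is due to Bursztyn, Cabrera and del Hoyo \cite{BCdH}. The second is due to Brahic, Cabrera and Ortiz \cite{BCO}: a $\VB$-algebroid is integrable exactly when its base is integrable and certain cohomology classes have vanishing spherical periods. Their classes come from the $2$-term representation up to homotopy of Gracia-Saz and Mehta \cite{GM}. In higher degree one has the representations up to homotopy of Bruce, Grabowski and Vitagliano \cite{BGV}, and the general theory of extensions and fibrations of Brahic \cite{Br} and of Brahic and Zhu \cite{BZ}. To our knowledge no cohomological criterion has been obtained there.

We give one for all degrees. To every leaf $L$ of $A$ we attach a representation $W_L$ of $A_L$, of finite rank, and a class $c_L\in H^2(A_L;W_L)$. Our main result, Theorem~\ref{thm:main}, states that \emph{$D$ integrates to a weighted Lie groupoid if and only if $A$ is integrable and the spherical periods of $c_L$ vanish for a family of leaves with dense union}. Thus the transverse obstruction of \cite{CF} is entirely accounted for by the base, and any nowhere dense set of leaves may be ignored. In particular, if $A$ is integrable and the source fibres of its source simply-connected groupoid have no real second cohomology over a dense set, then every weighted Lie algebroid with base $A$ is integrable.

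The new difficulty in higher degree is that the fibres of $D\to A$ are non-abelian and act non-linearly. The obstruction cannot be read from the linearisation of $D$ along $A$, and the literal analogue of the class in \cite{BCO} misses it too (Examples~\ref{ex:twist} and~\ref{ex:heis}). We show that it lies in a unipotent central subgroup of an algebraic group of bisections, and then make it linear by an argument in the spirit of Ado's theorem.

The theorem of \cite{BGG} can also be extended in a second direction. A grading induces a filtration of the functions, which is a \emph{weighting} in the sense of Loizides and Meinrenken \cite{LM}, and one may ask whether compatible weightings integrate. Hudson \cite{Hu} proved that they do along wide subalgebroids (see also \cite{Lo}), and obtained a conditional result towards the general problem. Theorem~\ref{thm:weightings} solves that problem by a finite jet condition on the generators of a fundamental group. The condition is empty along a source simply-connected subgroupoid, and Example~\ref{ex:spiral} shows that it can fail otherwise.

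\medskip\noindent\textbf{Conventions.} Everything is smooth. Manifolds are Hausdorff, except possibly the arrow spaces of Lie groupoids, whose source fibres are nevertheless Hausdorff. Source and target maps are written $\us$ and $\ut$, brackets come from right-invariant vector fields, and $I=[0,1]$. Degrees are counted as in \cite{BGG}.

\medskip\noindent\textbf{Arrangement of paper.} Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:periods} we define the periods of a weighted Lie algebroid and compute some examples. Section~\ref{sec:lie} linearises the periods and proves the integrability theorem. Weightings are treated in Section~\ref{sec:weightings}, which uses only Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded bundles}

A \emph{homogeneity structure} on a manifold $F$ is a smooth action $\lambda\mapsto h_\lambda$ of $(\R,\cdot)$. By \cite{GR}, the map $h_0\colon F\to F_0=h_0(F)$ is then a graded bundle. This means that it is locally $U\times\R^n\to U$, with fibre coordinates homogeneous of positive integer weights. The largest weight is the \emph{degree}, and smooth homogeneous functions are polynomial in the fibre coordinates. If $F_0$ is a point, we call $F$ a \emph{graded space} and that point its \emph{origin}.

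\begin{Lemma}\label{lem:graded}
\begin{enumerate}
\item[(i)] This local description also holds for non-Hausdorff $F$. Moreover, $F$ is Hausdorff if $F_0$ is.
\item[(ii)] An equivariant map of graded spaces which is immersive at the origin is a closed embedding. It is a diffeomorphism if the dimensions agree.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $U\subset F_0$ be open and contained in a chart of $F$. For small $\lambda\ne0$, the diffeomorphism $h_\lambda$ moves any two given points of $h_0^{-1}(U)$ into this chart. So $h_0^{-1}(U)$ is Hausdorff and \cite{GR} applies to it. If $F_0$ is Hausdorff, points of different fibres are separated by $h_0$.

(ii) For small $\lambda\neq0$, $h_\lambda$ moves any given finite set into any given neighbourhood of the origin. Hence an equivariant map which is a local diffeomorphism at the origin is a diffeomorphism. In general, compose with the projection onto a suitable subset of the homogeneous coordinates of the target to reduce to this case. The map is then a graph.
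\end{proof}

\subsection{Weighted Lie algebroids}

A \emph{weighted Lie algebroid of degree $k+1$} is a Lie algebroid $D\to B$ with a homogeneity structure of degree $k$ acting by Lie algebroid morphisms. A \emph{weighted Lie groupoid of degree $k$} is a Lie groupoid with a homogeneity structure of degree $k$ acting by Lie groupoid morphisms. For $k=1$ these are the $\VB$-algebroids and $\VB$-groupoids. The \emph{base} of $D$ is the Lie algebroid $A=h_0(D)$ over $M=h_0(B)$.

\begin{Theorem}[{\cite[Theorem~4.5 and Proposition~3.5]{BGG}}]\label{thm:BGG}
If $D$ is integrable, then $h$ integrates uniquely to a homogeneity structure on the source simply-connected integration $\Gamma$, making it a weighted Lie groupoid of degree $k$. The groupoid $h_0(\Gamma)$ is the source simply-connected integration of $A$.
\end{Theorem}

A section $X$ of $D$ has \emph{weight} $j$ if $X(h_\lambda b)=\lambda^jh_\lambda X(b)$ for all $\lambda\neq0$. The bracket adds weights. As $D$ is a double graded bundle, over any small open subset of $M$ it has a frame $e_\alpha$ of weights $-w_\alpha$, with $0\le w_\alpha\le k$. The sections of weight $j$ are the sums $\sum f^\alpha e_\alpha$ with $f^\alpha$ homogeneous of weight $j+w_\alpha$.

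The kernel $K$ of $h_0\colon D\to A$ is a weighted subalgebroid over $B$, spanned by the $e_\alpha$ with $w_\alpha>0$. Its anchor is tangent to the fibres $B_x$, $x\in M$, so it restricts to weighted Lie algebroids $K_x\to B_x$.

The sections of $D$ of weight zero are the sections of a Lie algebroid $\hA\to M$ of finite rank. For $k=1$ this is the fat algebroid of \cite{GM}. Restriction to $M$ gives an exact sequence
\[
0\longrightarrow\fn\longrightarrow\hA\longrightarrow A\longrightarrow0,
\]
where $\fn_x$ is the Lie algebra of weight zero sections of $K_x$.

A time-dependent section of weight zero generates a flow of automorphisms of $(D,h)$, which exists as long as the induced flow on $M$ does. Indeed, the equations for the fibre coordinates of a given weight are linear, with inhomogeneous terms involving only lower weights. For the same reason, sections of negative weight have complete anchors. For $f\in C^\infty(B)$ and a section $\kappa$ of $K$, both $\rho(X)f$ and $[X,\kappa]$ are $C^\infty(M)$-linear in the weight zero section $X$. So every $\hA$-path from $x$ to $y$ defines a \emph{parallel transport} $K_x\to K_y$, which is an isomorphism of weighted Lie algebroids.

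\subsection{Lie groupoids and monodromy}

Let $E$ be a Lie algebroid. An \emph{$E$-path} is a morphism $\sT I\to E$. An \emph{$E$-homotopy} from $a(\cdot,0)$ to $a(\cdot,1)$ is a morphism
\[
\sigma=a(t,\ve)\,\rmd t+c(t,\ve)\,\rmd\ve\colon\ \sT I^2\to E
\]
with $c=0$ for $t=0,1$. An \emph{$E$-sphere} at $x$ is a homotopy from the zero path at $x$ to itself. If $\omega$ is a closed $2$-form on $E$ with values in a representation $W$, then $\sigma^*W$ is flat and is trivialised by $W_x$. The \emph{spherical period} $\int_\sigma\omega\in W_x$ is the integral of $\sigma^*\omega$ for the orientation $\rmd\ve\wedge\rmd t$. It depends only on the cohomology class of $\omega$.

The \emph{monodromy group} $N_x(E)$ consists of the central elements $v$ of the isotropy algebra $\ker\rho_x$ for which the constant path $v$ is homotopic to the zero path.

\begin{Theorem}[\cite{CF}]\label{thm:CF}
$E$ is integrable if and only if no sequence of non-zero elements of the monodromy groups converges to a point of the zero section. The group $N_x(E)$ is zero if the leaf through $x$ has trivial $\pi_2$.
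\end{Theorem}

Suppose that $E$ has a source simply-connected integration $G$. The arrows of $G$ are the homotopy classes of $E$-paths. The $E$-spheres at $x$ are the right logarithmic derivatives of the maps $I^2\to\us^{-1}(x)$ equal to $1_x$ on the boundary. We use freely Lie's second theorem, that morphisms out of $E$ integrate uniquely to morphisms out of $G$, and the fact that subalgebroids of integrable algebroids are integrable \cite{MM}.

In any integration of $E$, a frame $e_\alpha$ near $x$ gives an \emph{exponential chart} $\Psi(m,u)$ around $1_x$. Here $\Psi(m,u)$ is the time one flow, from $1_m$, of the right-invariant vector field of $\sum u^\alpha e_\alpha$. Its injectivity near $(x,0)$ has the following consequence, in which $v$ need not be central.
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{\emph{If $E$ is integrable, $v\in\ker\rho$ is close enough to $0_x$, and the constant path $v$ is homotopic to the zero path, then $v=0$.}}
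\end{equation}

\section{Periods of weighted Lie algebroids}\label{sec:periods}

In this section $D$ is an arbitrary weighted Lie algebroid. Neither $D$ nor $A$ is assumed integrable.

\subsection{The fibre groupoid}

\begin{Proposition}\label{prop:fibre}
The Lie algebroid $K$ is integrable. Its source simply-connected integration $\cK$ is a Hausdorff graded bundle over $M$, and the fibre $\cK_x$ is the source simply-connected integration of $K_x$.
\end{Proposition}

\begin{proof}
The sections of $K_x$ of negative weights span a finite-dimensional nilpotent Lie algebra. They span $K_x$ at every point and have complete anchors. So the corresponding simply connected nilpotent group $U$ acts on $B_x$, with the leaves of $K_x$ as its orbits. Connected Lie subgroups of $U$ are simply connected, and hence $\pi_2(U/U_b)=0$ for every stabiliser $U_b$. By Theorem~\ref{thm:CF}, $K$ is integrable. Its base is the zero algebroid over $M$, so the remaining claims follow from Theorem~\ref{thm:BGG} and Lemma~\ref{lem:graded}(i).
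\end{proof}

Let $S_x$ be the group of \emph{homogeneous bisections} of $\cK_x$. These are the equivariant sections $\beta\colon B_x\to\cK_x$ of $\us$ for which $\ut\circ\beta$ is a diffeomorphism. Let $\Aut_x$ be the automorphism group of the weighted groupoid $\cK_x$, or equivalently of $K_x$. We write
\[
L_\beta(g)=\beta(\ut g)\,g,\qquad \Ad_\beta(g)=\beta(\ut g)\,g\,\beta(\us g)^{-1},\qquad Z_x=\ker(\Ad\colon S_x\to\Aut_x).
\]
The group $\Aut_x$ acts on $S_x$ by $a(\beta)=a\circ\beta\circ a^{-1}$, and
\begin{equation}\label{eq:crossed}
\Ad_{a(\beta)}=a\Ad_\beta a^{-1},\qquad \Ad_\beta(\beta')=\beta\beta'\beta^{-1}.
\end{equation}
In particular $Z_x$ is central in $S_x$.

The tangent space to $S_x$ at the identity is $\fn_x$. A path $n(t)$ in $\fn_x$ determines a path $\beta_t$ in $S_x$, with $\beta_0=1$, such that $L_{\beta_t}$ is the flow of the right-invariant vector field of $n(t)$. The parallel transport along $n$ is $\Ad_{\beta_t}$.

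\subsection{The definition of the periods}

The following construction is the transgression of \cite{Br,BZ}, carried out with sections of weight zero. We need it to take values in $Z_x$ and to depend smoothly on parameters, so we include the proofs.

\begin{Lemma}\label{lem:lift}
Every $A$-sphere $\sigma$ at $x$ lifts to an $\hA$-homotopy $\hat\sigma$ from the zero path to a path $n$ in $\fn_x$. For a smooth family of spheres the lifts can be chosen smoothly.
\end{Lemma}

\begin{proof}
Write $\sigma=a\,\rmd t+c\,\rmd\ve$ and fix a vector bundle splitting $j\colon A\to\hA$. The fibre product $\sT I^2\times_A\hA$ is a transitive Lie algebroid over $I^2$, with the section $C=(\partial_\ve,jc)$. The equation $[C,T]=0$ is a linear ordinary differential equation in $\ve$ for a section $T$. Let $T$ be the solution equal to $(\partial_t,0)$ for $\ve=0$. Its anchor commutes with $\partial_\ve$, so $T=(\partial_t,\hat a)$ for a lift $\hat a$ of $a$. Since $T$ and $C$ commute, $\hat\sigma=\hat a\,\rmd t+jc\,\rmd\ve$ is a morphism. Finally, $n(t)=\hat a(t,1)$ lies in $\fn_x$ because $a(t,1)=0$.
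\end{proof}

\begin{Proposition}\label{prop:per}
Let $\hat\sigma$ be such a lift, and let $\beta_t\in S_x$ be the path determined by $n$. Then $\beta_1\in Z_x$. For every $b\in B_x$ there is a $D$-homotopy which projects to $\sigma$ and starts at the zero path at $b$. Every such homotopy ends at a $K_x$-path whose class in $\cK_x$ is $\beta_1(b)$.
\end{Proposition}

\begin{proof}
The fibre product $\sigma^!D=\sT I^2\times_AD$ is a weighted Lie algebroid with base $\sT I^2$. The lift $\hat\sigma$ provides commuting weight zero sections $T$ and $C$ of it, covering $\partial_t$ and $\partial_\ve$. Transporting the fibre over $(0,0)$ by their flows gives an isomorphism of Lie algebroids
\[
\Theta\colon\ \sT I^2\times K_x\longrightarrow\sigma^!D,\qquad \Theta(\partial_t)=T,\quad\Theta(\partial_\ve)=C.
\]
Over each side of the square, $\sigma^!D$ is canonically $\sT I\times K_x$. The lift $\hat\sigma$ vanishes along the sides $\ve=0$, $t=0$ and $t=1$, so $\Theta$ is the identity over these three. Over the side $\ve=1$ it sends $\partial_t$ to $\partial_t+n(t)$ and acts on $K_x$ by $\Ad_{\beta_t}$. Comparing the two descriptions at the corner $(1,1)$ gives $\Ad_{\beta_1}=\mathrm{id}$.

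The $D$-homotopies in the statement are the splittings $\sT I^2\to\sigma^!D$ whose $D$-component is zero, at $b$, along the three sides. Through $\Theta$ they correspond to the $K_x$-homotopies starting at the zero path at $b$. The zero homotopy is one of these, which proves existence.

Take any such $K_x$-homotopy, and let $\kappa$ be its final path. Let $g_t$ be the path in $\cK_x$ starting at $1_b$ with right logarithmic derivative $\kappa$. Then $g_1=1_b$. The corresponding $D$-homotopy ends at the path $n(t)+\Ad_{\beta_t}\kappa(t)$, which is the right logarithmic derivative of $L_{\beta_t}(g_t)$. Its class is therefore $L_{\beta_1}(1_b)=\beta_1(b)$.
\end{proof}

The last assertion shows that $\beta_1$ does not depend on the lift.

\begin{Definition}
The \emph{period} of $D$ on the $A$-sphere $\sigma$ at $x$ is $\per(\sigma)=\beta_1\in Z_x$.
\end{Definition}

\subsection{Examples}

We shall prove that a non-trivial period prevents integrability.

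\begin{Example}\label{ex:twist}
Let $W$ be a representation of $A$, let $\omega$ be a closed $W$-valued $2$-form, and let $k\ge1$. Put $B=M\times\R$, with fibre coordinate $y$, and let $D$ be the pull-back of $A\oplus W$ to $B$. The anchor is that of $A$, and
\[
[X,Y]_D=[X,Y]+y^k\omega(X,Y),\qquad[X,w]_D=\nabla_Xw,\qquad[w,w']_D=0 .
\]
This is a weighted Lie algebroid for $h_\lambda(y,a,w)=(\lambda y,a,\lambda^kw)$. The groupoid $\cK_x=\R\times W_x$ is a bundle of vector groups. Write $\hat a=a+y^kw$. The equation in Lemma~\ref{lem:lift} becomes $\nabla_\ve w+\omega(c,a)=0$, so
\[
\per(\sigma)(y)=-y^k\int_\sigma\omega .
\]
For $k\geq2$ the form $\omega$ disappears both from the truncation of $D$ to weights below $k$ and from the linearisation of $D$ along $A$. So the obstruction can first appear in any weight.
\end{Example}

\begin{Example}\label{ex:heis}
Take $A=\sT S^2$ with the area form $\omega$, and replace $W$ by the trivial bundle of Heisenberg algebras $[p,q]=z$. Give the sections $p,q,z$ the weights $-1,-1,-2$, and twist the bracket by $y^2\omega z$. The same computation gives $\per(\sigma)(y)=\exp(-y^2z\int_\sigma\omega)$.

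For a $\VB$-algebroid with core anchor $\partial$, the obstruction of \cite{BCO} takes values in $\Hom(\coker\partial,\ker\partial)$. This is the space of linear maps from $H^1(K_x)$ to $H^0(K_x)$ in weight one, and a central section acts by contraction. In the present example every closed $1$-form on $K_x$, of any weight, vanishes on $z=[p,q]$. So the map $H^1(K_x)\to H^0(K_x)$ given by contraction is zero, although the period is not trivial.
\end{Example}

\section{Lie's third theorem for weighted Lie algebroids}\label{sec:lie}

\subsection{Linearisation of the periods}

Let $V$ be a representation of $\Aut_x$, on which $S_x$ acts through $\Ad$. A \emph{cocycle} is a map $\Phi\colon S_x\to V$ with $\Phi(\beta\beta')=\Phi(\beta)+\beta\Phi(\beta')$. The \emph{coboundaries} are the maps $\beta\mapsto\beta v-v$. The group $\Aut_x$ acts on cocycles by $(a\Phi)(\beta)=a\Phi(a^{-1}(\beta))$. Since $Z_x$ acts trivially on $V$, coboundaries vanish on $Z_x$, and every cocycle restricts to a homomorphism on $Z_x$.

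The next lemma is modelled on Hochschild's method of killing a cohomology class by enlarging a finite-dimensional coefficient module \cite{Ho}. We use two standard facts about complex algebraic groups. First, a torsor under a vector group over an affine variety is trivial, because the structure sheaf has no first cohomology. Second, every finite-dimensional rational representation of a closed normal subgroup of a linear algebraic group embeds in the restriction of a finite-dimensional rational representation of the whole group \cite{BHM}.

\begin{Lemma}\label{lem:ado}
There are a finite-dimensional representation $V$ of $\Aut_x$ and a smooth cocycle $\Phi\colon S_x\to V$ such that
\begin{enumerate}
\item[(i)] $\Phi$ is injective on $Z_x$;
\item[(ii)] $a\Phi-\Phi$ is a coboundary for every $a\in\Aut_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{1. Algebraic structure.} The source map of $\cK_x$ is an equivariant submersion of graded spaces, so there are homogeneous coordinates $(y,u)$ in which it is $(y,u)\mapsto y$. All structure maps are equivariant, hence polynomial, and we may complexify them. Let $S$, $\Aut$ and $Z$ be defined for the complexified groupoid, using polynomial maps. They contain $S_x$, $\Aut_x$ and $Z_x$, and \eqref{eq:crossed} still holds.

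Both $S$, acting by left translations, and $\Aut$ are closed subgroups of the linear algebraic group of graded automorphisms of the complexified space. The map $\Ad$ is algebraic. An equivariant map is invertible exactly when its linear part is. So $S$ is the complement of the zero set of a determinant in the vector space of homogeneous sections $u(y)$, and in particular it is connected. It suffices to construct a rational representation and a regular cocycle for the complex groups, and then to restrict them.

\emph{2. The group $Z$ is a vector group.} The tangent space at the origin is a groupoid in vector spaces, so its product is $v\cdot w=v+w-\sT1(\sT\ut\,w)$, where $1$ is the unit map. For $z\in Z$ the linear part of $L_z$ is therefore
\[
\mathrm{id}+\zeta\circ\sT\ut,\qquad\zeta=\sT z-\sT1 .
\]
As $\Ad_z=\mathrm{id}$, we have $\ut\circ z=\mathrm{id}$, and so $\sT\ut\circ\zeta=0$. Thus the linear part is unipotent. Filtering polynomials by their order of vanishing at the origin, we see that $L_z$ acts unipotently on the polynomials of each weight. So $Z$ is unipotent and commutative, and hence a vector group. We write it additively.

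\emph{3. A cocycle satisfying} (i). The image $J=\Ad(S)\cong S/Z$ is a closed normal subgroup of $\Aut$. The $Z$-torsor $S\to J$ is trivial, so there is a regular map $f\colon S\to Z$ with $f(z\beta)=z+f(\beta)$. Let $S$ act on $\C[S]\otimes Z$ by right translations, and put $\psi_0(\beta)=\beta f-f$. This is a cocycle. Its values span a finite-dimensional $S$-invariant subspace $V_0$, because the regular representation is locally finite. The functions $m\mapsto f(m\beta)-f(m)$ are $Z$-invariant, so $V_0$ is a rational representation of $J$. For $z\in Z$ the function $\psi_0(z)$ is the constant $z$. Embed $V_0$, equivariantly for $J$, in a finite-dimensional rational representation $V_1$ of $\Aut$.

\emph{4. Invariance.} Since $S$ is connected, a regular cocycle $S\to V_1$ is determined by its derivative at the identity. Hence the quotient $P$ of these cocycles by the coboundaries is a finite-dimensional rational representation of $\Aut$. The group $S$ acts trivially on $P$, because
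\[
(\Ad_m\psi)(\beta)=m\psi(m^{-1}\beta m)=\psi(\beta)+\beta\psi(m)-\psi(m).
\]
Choose representatives $\psi_q$ depending linearly on $q\in P$, and put
\[
V=\Hom(P,V_1),\qquad\Phi(\beta)(q)=\psi_q(\beta).
\]
Then $\Phi$ is a cocycle. For $z\in Z$ we have $\Phi(z)([\psi_0])=\psi_0(z)$, which gives (i). Finally, $(a\Phi-\Phi)(\beta)(q)=(a\psi_{a^{-1}q}-\psi_q)(\beta)$. The cocycle $a\psi_{a^{-1}q}-\psi_q$ has zero class, so it is the coboundary of some $v_q\in V_1$, which we can choose linear in $q$. This gives (ii).
\end{proof}

\begin{Theorem}\label{thm:class}
For every leaf $L$ of $A$ there are a representation $W_L$ of $A_L$ of finite rank, a class $c_L\in H^2(A_L;W_L)$, and injective homomorphisms $\iota_y\colon Z_y\to(W_L)_y$, $y\in L$, such that
\begin{equation}\label{eq:period}
\int_\sigma c_L=\iota_y(\per(\sigma))
\end{equation}
for every $A$-sphere $\sigma$ at $y$.
\end{Theorem}

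\begin{proof}
Fix $x\in L$ and take $V$ and $\Phi$ from Lemma~\ref{lem:ado}. Let $\cF_y$ be the set of isomorphisms of weighted Lie algebroids $K_x\to K_y$. Parallel transport along $\hA$-paths provides local sections of $\cF\to L$ and makes it a principal $\Aut_x$-bundle. Sections of $\hA_L$ act on $\cF$ by invariant vector fields, compatibly with brackets. So the associated bundle $\cV$ with fibre $V$ carries a representation $\nabla$ of $\hA_L$. The bundle associated with $\fn_x$ is $\fn|_L$, with the representation given by the bracket. Let $W_L\subset\cV$ be the subbundle of $\fn$-invariant vectors. It is a representation of $A_L$.

Transport $\Phi$ to $y$ by an element of $\cF_y$. By (ii), the resulting cocycle $S_y\to\cV_y$ is well defined up to coboundaries. Its restriction $\iota_y$ to $Z_y$ is therefore well defined, and it is injective by (i). It takes values in $W_L$: for central $z$, the equality $\Phi(z\beta)=\Phi(\beta z)$ gives $\beta\Phi(z)=\Phi(z)$.

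The derivatives at the identity of all these cocycles, including their translates by coboundaries, form an affine subbundle of $\Hom(\fn,\cV)$. It consists of Lie algebra cocycles, it is invariant under parallel transport, and it is modelled on the bundle of maps $n\mapsto\nabla_nv$. Choose a section $\varphi$ of it. For every $X\in\hA_L$ the derivative $\nabla_X\varphi$ lies in the model bundle. Choose a complement to $\fn$ in $\hA_L$, and a right inverse of the projection of $\cV$ onto the model bundle. These give a $\cV$-valued $1$-form $\theta$ on $\hA_L$ with
\[
\theta|_\fn=\varphi,\qquad(\nabla_X\varphi)(n)=\nabla_n\,\theta(X)\quad\text{for all }n\in\fn
\]
for $X$ in the complement. For $X\in\fn$ the second equation also holds, since it is then the cocycle identity for $\varphi$. Consequently
\[
\rmd\theta(X,n)=(\nabla_X\varphi)(n)-\nabla_n\theta(X)=0
\]
for all $X\in\hA_L$ and $n\in\fn$. Evaluating $\rmd\rmd\theta=0$ on $(n,X,Y)$ now gives $\nabla_n(\rmd\theta(X,Y))=0$. So $\rmd\theta$ is the pull-back of a closed $W_L$-valued $2$-form $\omega$ on $A_L$, as in the Hochschild--Serre transgression. We put $c_L=[\omega]$.

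Let $\sigma$ be a sphere at $y$, with $\hat\sigma$, $n$ and $\beta_t$ as in Proposition~\ref{prop:per}. Trivialise the flat bundle $\hat\sigma^*\cV$ by its fibre at $(0,0)$. We have $\sigma^*\omega=\rmd(\hat\sigma^*\theta)$, and $\hat\sigma$ vanishes along three sides of the square. By Stokes' theorem,
\[
\int_\sigma\omega=\int_0^1\beta_t^{-1}\varphi_y(n(t))\,\rmd t .
\]
By construction, $\varphi_y$ is the derivative of a cocycle $\Phi'\colon S_y\to\cV_y$ which restricts to $\iota_y$. Since $\dot\beta_t\beta_t^{-1}=n(t)$, the cocycle identity gives $\frac{\rmd}{\rmd t}\Phi'(\beta_t^{-1})=-\beta_t^{-1}\varphi_y(n(t))$. The integral is therefore $-\Phi'(\beta_1^{-1})$. This equals $\iota_y(\beta_1)$ because $\beta_1\in Z_y$.
\end{proof}

The pair $(W_L,c_L)$ depends on choices. By \eqref{eq:period}, the set of spheres on which its periods vanish does not.

\subsection{The integrability theorem}

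To pass from a dense set of leaves to all leaves, we need to move spheres transversally.

\begin{Lemma}\label{lem:move}
If $A$ is integrable, then every $A$-sphere $\sigma$ at $x$ belongs to a smooth family of $A$-spheres $\sigma_y$ at $y$, defined for all $y$ near $x$, with $\sigma_x=\sigma$.
\end{Lemma}

\begin{proof}
Let $G$ be the source simply-connected integration, and let $g\colon I^2\to\us^{-1}(x)$ correspond to $\sigma=a\,\rmd t+c\,\rmd\ve$. Extend $a(t,\ve)$ to a smooth family of sections $\alpha_{t,\ve}$ of $A$, supported in a fixed compact set and zero for $\ve=0,1$. Let $t\mapsto g_y(t,\ve)$ be the integral curve, starting at $1_y$, of the right-invariant vector field of $\alpha_{t,\ve}$. Then $g_x=g$, and $g_y=1_y$ on the sides $t=0$ and $\ve=0,1$.

Take an exponential chart $(m,u)$ around $1_x$. By compactness, $g_y(t,\ve)$ stays in an arbitrarily small part of this chart when $y$ is near $x$ and $t$ is near $1$. Let $\chi(t)$ be a cut-off function supported near $1$, with $\chi(1)=1$. Replace the $u$-coordinate of $g_y(t,\ve)$ by
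\[
u(g_y(t,\ve))-\chi(t)\,u(g_y(1,\ve)).
\]
The new maps $I^2\to\us^{-1}(y)$ equal $1_y$ on the whole boundary, and $g_x$ is unchanged.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $D$ be a weighted Lie algebroid of degree $k+1$ with base $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $D$ integrates to a weighted Lie groupoid of degree $k$.
\item[(b)] $A$ is integrable and $\per(\sigma)=1$ for every $A$-sphere $\sigma$.
\item[(c)] $A$ is integrable and the spherical periods of $c_L$ vanish for every leaf $L$.
\item[(d)] $A$ is integrable and the spherical periods of $c_L$ vanish for a family of leaves whose union is dense in $M$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:class} shows that (b) and (c) are equivalent, and (c) implies (d).

(d)$\Rightarrow$(b). Let $\sigma$ be a sphere at $x$, and let $\sigma_y$, $y\in U$, be the family from Lemma~\ref{lem:move}. By Lemma~\ref{lem:lift}, the arrow $\per(\sigma_y)(b)\in\cK$ depends smoothly on $b\in B|_U$, where $y=h_0(b)$. By (d) and \eqref{eq:period}, it equals $1_b$ on a dense subset of $B|_U$. As $\cK$ is Hausdorff, it equals $1_b$ everywhere. In particular $\per(\sigma)=1$.

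(a)$\Rightarrow$(b). Let $\Gamma$ be the source simply-connected integration of $D$. By Theorem~\ref{thm:BGG} it is weighted, and $A$ is integrable. The inclusion $K_x\subset D$ integrates to a morphism from $\cK_x$ to the graded space $h_0^{-1}(1_x)\subset\Gamma$. This morphism is equivariant, by uniqueness in Lie's second theorem, and it is immersive at the origin. So it is injective by Lemma~\ref{lem:graded}(ii). By Proposition~\ref{prop:per}, $\per(\sigma)(b)$ is represented by a path which is $D$-homotopic to the zero path at $b$. It thus has the same image in $\Gamma$ as $1_b$, and so it equals $1_b$.

(b)$\Rightarrow$(a). We follow the scheme used for $\VB$-algebroids in \cite{BCO}. Suppose that $v_i\in N_{b_i}(D)$ converge to a point of the zero section. Choose $D$-homotopies from the zero paths to the constant paths $v_i$. Their projections show that the constant paths $h_0(v_i)$ are $A$-homotopic to zero. By \eqref{eq:small} for $A$, we have $h_0(v_i)=0$ for large $i$.

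For such $i$ we have $v_i\in K$, and the projected homotopy is an $A$-sphere $\sigma_i$. By Proposition~\ref{prop:per}, the class of the constant path $v_i$ in $\cK$ is $\per(\sigma_i)(b_i)=1_{b_i}$. Now \eqref{eq:small} for the integrable algebroid $K$ gives $v_i=0$ for large $i$. So $D$ is integrable by Theorem~\ref{thm:CF}, and (a) follows from Theorem~\ref{thm:BGG}.
\end{proof}

\subsection{Bases over which everything integrates}

\begin{Corollary}\label{cor:H2}
Let $A$ have a source simply-connected integration $G$, and suppose that $H^2(\us^{-1}(x);\R)=0$ for a dense set of $x\in M$. Then every weighted Lie algebroid with base $A$ integrates to a weighted Lie groupoid. This groupoid can be chosen Hausdorff if $G$ is Hausdorff.
\end{Corollary}

\begin{proof}
Let $x$ be such a point and $L$ its leaf. Every sphere at $x$ factors through the Maurer--Cartan morphism $\sT(\us^{-1}(x))\to A_L$. The pull-back of $W_L$ to the simply connected manifold $\us^{-1}(x)$ is a trivial flat bundle, so the pull-back of $c_L$ is zero. By Stokes' theorem the periods at $x$ vanish. The same holds at every point of $L$, since right translations identify the source fibres over $L$. So (d) holds. The last claim follows from Lemma~\ref{lem:graded}(i).
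\end{proof}

\begin{Example}
Simply connected Lie groups have $\pi_2=0$. So the corollary applies when $A$ is a bundle of Lie algebras, or the algebroid of a Lie group action. It also applies to the foliation of $\R^4\setminus\{0\}$ by the level sets of the last coordinate. Over the one leaf $\R^3\setminus\{0\}$, Example~\ref{ex:twist} gives non-integrable weighted Lie algebroids for every $k\geq1$. None of them extends to a weighted Lie algebroid over the whole foliation.
\end{Example}

For transitive bases there is an exact characterisation, in which the degree plays no role.

\begin{Corollary}\label{cor:trans}
Let $A$ be an integrable transitive Lie algebroid over a connected manifold. The following are equivalent.
\begin{enumerate}
\item[(a)] Every weighted Lie algebroid with base $A$ is integrable.
\item[(b)] Every $\VB$-algebroid with base $A$ is integrable.
\item[(c)] For every representation $W$ of finite rank, all classes in $H^2(A;W)$ have vanishing spherical periods.
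\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (a) implies (b). Example~\ref{ex:twist} with $k=1$, together with Theorem~\ref{thm:main}, shows that (b) implies (c). As there is only one leaf, (c) implies (a) by Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
Applying Example~\ref{ex:twist} to $c_L$ replaces $D$, over each leaf, by a $\VB$-algebroid with the same obstruction. We do not claim that these can be assembled into one $\VB$-algebroid over all of $M$. In particular we have not decided whether (a) and (b) of Corollary~\ref{cor:trans} are equivalent for non-transitive $A$.
\end{Remark}

\section{Weightings and their Lie theory}\label{sec:weightings}

We now replace the grading by a filtration.

\subsection{Multiplicative weightings}

We recall the definitions from \cite{LM,Hu}; see also \cite{Me}. A \emph{weighting} of order $r$ of a manifold $M$ along a closed submanifold $M'$ can be described by a graded subbundle $Q_M\subset\sT^rM$ over $M'$ of the following local form. Near each point of $M'$ there are coordinates $x^a$, with weights $0\le w_a\le r$, such that $Q_M$ consists of the $r$-jets of the curves $\gamma$ with $x^a(\gamma(\tau))=O(\tau^{w_a})$.

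A weighting of a Lie groupoid $G$ is \emph{multiplicative} if $Q_G$ is a Lie subgroupoid of $\sT^rG$. Now let $A\to M$ be a Lie algebroid with a weighting along a subalgebroid $A'\to M'$. Suppose that it is \emph{linear}: locally it is given by weighted coordinates on $M$ together with the fibre coordinates $u^\alpha$ dual to a frame $e_\alpha$, with weights $v_\alpha$. It is \emph{infinitesimally multiplicative} if $Q_A\to Q_M$ is a subalgebroid of $\sT^rA$. A multiplicative weighting \emph{integrates} it if $\Lie(Q_G)=Q_A$ under the identification $\Lie(\sT^rG)=\sT^rA$.

For a section $e$ of $A$, define the section $e^{(l)}$ of $\sT^rA$ by $j^r\gamma\mapsto j^r\big(\tau^le(\gamma(\tau))\big)$. The sections $e_\alpha^{(l)}$ with $v_\alpha\le l\le r$ restrict to a frame of $Q_A$. Call a section $X$ of $A$ \emph{admissible} if $X^{(0)}=\sT^rX$ maps $Q_M$ into $Q_A$. Admissible sections form a $C^\infty(M)$-module, and $e_\alpha$ is admissible when $v_\alpha=0$. So, by a partition of unity, every $A'$-path extends to a compactly supported time-dependent admissible section.

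Let $A=\Lie(G)$, and let $H\subset G$ be a closed, embedded, source-connected Lie subgroupoid with Lie algebroid $A'$. Write $H_x$ for its source fibre over $x\in M'$. Take a loop in $H_x$ based at $1_x$, and extend its right logarithmic derivative as above. The time one flow is the left translation $L_\beta$ by a bisection $\beta$ of $G$ with $\beta(x)=1_x$. In the exponential chart of the frame $e_\alpha$ we can write $\beta(m)=\Psi(m,u(m))$ for $m$ near $x$.

\begin{Definition}
The loop has \emph{trivial holonomy} if
\begin{equation}\label{eq:hol}
u^\alpha(\gamma(\tau))=O(\tau^{v_\alpha})\qquad\text{for all $\alpha$ and all curves $\gamma$ with $\gamma(0)=x$ and $j^r\gamma\in Q_M$.}
\end{equation}
\end{Definition}

This is a condition on a finite jet of $\beta$ at $x$. The proof below shows that it is independent of the choices and depends only on the homotopy class of the loop.

\subsection{Integration of weightings}

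Working with $Q_A$ follows \cite[Chapter~6]{Hu}, where a conditional integration result is obtained in this way. We use Theorem~\ref{thm:BGG} to integrate $Q_A$ unconditionally over the source simply-connected cover of $H$, and then decide when the result descends.

\begin{Theorem}\label{thm:weightings}
Let $G$, $H$ and an infinitesimally multiplicative weighting of $A$ along $A'$ be as above. It integrates to a multiplicative weighting of $G$ along $H$ if and only if, for every $x\in M'$, the group $\pi_1(H_x,1_x)$ is generated by loops with trivial holonomy. The integration is unique. In particular, it always exists if $H$ is source simply-connected.
\end{Theorem}

\begin{proof}
The algebroid $Q_A$ is weighted, with base $A'$. It is integrable, being a subalgebroid of $\Lie(\sT^rG)$. By Theorem~\ref{thm:BGG} and Lemma~\ref{lem:graded}(i), its source simply-connected integration $\Gamma$ is a graded bundle over the source simply-connected integration $\widetilde H$ of $A'$. The inclusion of $Q_A$ integrates to an equivariant immersion $F\colon\Gamma\to\sT^rG$, which covers the surjective local diffeomorphism $p\colon\widetilde H\to H$. By Lemma~\ref{lem:graded}(ii), each fibre $\Gamma_g$ embeds as a graded subspace
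\[
Q(g)=F(\Gamma_g)\subset\sT^r_{p(g)}G,\qquad g\in\widetilde H .
\]

\emph{1. Near a unit, the spaces $Q(g)$ form a weighting.} Give the coordinates $(m,u)$ of the exponential chart $\Psi$ around $1_x$ the weights $w_a$ and $v_\alpha$, and let $Q'$ be the subbundle of this weighting. For $u(\tau)=\sum_lu_l\tau^l$, the curve
\[
t\longmapsto j^r_\tau\,\Psi\big(\gamma(\tau),t\,u(\tau)\big)
\]
in $\sT^rG$ starts at the unit over $j^r\gamma$. It is an integral curve of the right-invariant vector field of $\sum u^\alpha_le_\alpha^{(l)}$. Thus $\sT^r\Psi$ is the exponential chart of $\sT^rG$ for the frame $e_\alpha^{(l)}$.

It follows that $F$ maps the exponential chart of $\Gamma$, for the frame $e_\alpha^{(l)}$ with $l\ge v_\alpha$, into $Q'$. For $g$ near $1_x$, any point of $\Gamma_g$ is moved into this chart by $h_\lambda$ with $\lambda\ne0$ small. Hence $Q(g)\subset Q'_{p(g)}$. The dimensions agree, so $Q(g)=Q'_{p(g)}$ by Lemma~\ref{lem:graded}(ii).

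\emph{2. Translation.} Let $X_t$ be a compactly supported time-dependent admissible section, with time one flow $L_\beta$ on $G$. The restriction of $\sT^rX_t$ to $Q_M$ is a weight zero section of $Q_A$. Its anchor is complete, being the restriction of a complete lift to the closed submanifold $Q_M$. So it has a time one flow on $\Gamma$. This flow is equivariant, it covers a left translation $\ell$ of $\widetilde H$, and $F$ intertwines it with $\sT^rL_\beta$. Therefore
\begin{equation}\label{eq:translate}
Q(\ell g)=\sT^rL_\beta\big(Q(g)\big)\qquad\text{for all }g\in\widetilde H .
\end{equation}
Every element of $\widetilde H$ has the form $\ell(1_x)$ for some such $X_t$. By step 1 and \eqref{eq:translate}, every element therefore has a neighbourhood $O$ such that the spaces $Q(g)$, $g\in O$, form a weighting of an open subset of $G$ along $p(O)$.

\emph{3. Descent.} The kernel of $p$ at $x$ is $\pi_1(H_x,1_x)$. Suppose that an element $\kappa$ of it satisfies $Q(\kappa)=Q(1_x)$. For $g=\ell(1_x)$ we have $g\kappa=\ell(\kappa)$, so \eqref{eq:translate} gives $Q(g\kappa)=Q(g)$. Hence such elements $\kappa$ form a subgroup, and $Q(g)$ depends only on $p(g)$ exactly when this subgroup is the whole kernel for every $x$.

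Let $\kappa$ be the class of a loop, and let $\beta$ be a bisection associated with that loop. By \eqref{eq:translate}, $Q(\kappa)=\sT^rL_\beta(Q(1_x))$. The set $Q(1_x)$ is a subgroupoid of $\sT^rG$ over the fibre $(Q_M)_x$, and
\[
\sT^rL_\beta(\xi)=\sT^r\beta(\ut\xi)\cdot\xi .
\]
So $Q(\kappa)\subset Q(1_x)$ if and only if $\sT^r\beta$ maps $(Q_M)_x$ into $Q(1_x)$. By step 1, this is condition \eqref{eq:hol}. By Lemma~\ref{lem:graded}(ii), the inclusion forces equality. Thus a loop has trivial holonomy exactly when $Q(\kappa)=Q(1_x)$.

\emph{4. Conclusion.} Suppose that the holonomy condition holds. By steps 2 and 3, and because $H$ is embedded, $Q_G=F(\Gamma)$ is a weighting of $G$ along $H$. It is a subgroupoid, since $F$ is a morphism which is injective on objects. The map $F\colon\Gamma\to Q_G$ is a local diffeomorphism, so $Q_G$ is a Lie subgroupoid with Lie algebroid $Q_A$.

Conversely, let $Q_G$ be a multiplicative weighting along $H$ with $\Lie(Q_G)=Q_A$. By Lie's second theorem, $F$ takes values in $Q_G$. Comparing dimensions, $Q(g)=(Q_G)_{p(g)}$ for all $g$. This proves uniqueness, and by step 3 every loop has trivial holonomy.
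\end{proof}

\subsection{Remarks on the holonomy}

The bisection $\beta$ maps $M'$ into $H$. Hence the functions $u^\alpha$ with $v_\alpha>0$ vanish on $M'$ near $x$, and \eqref{eq:hol} is automatic whenever no $v_\alpha$ exceeds any of the positive weights $w_a$ of $M$. This includes the wide case $M'=M$, which is Hudson's theorem \cite{Hu}. In general the obstruction is present, even if $G$ is source simply-connected.

\begin{Example}\label{ex:spiral}
Let $G$ be the pair groupoid of $M=\R^2$, so that $A=\sT\R^2$. Let $M'$ be the unit circle. Near it, use the angle $\vartheta$, of weight $0$, and $y=\text{radius}-1$, of weight $1$. Take $r=2$ and
\[
e_1=\partial_\vartheta+y\,\partial_y,\quad v_1=0,\qquad\qquad e_2=\partial_y,\quad v_2=2 .
\]
The bundle $Q_A$ is spanned by $e_1^{(0)},e_1^{(1)},e_1^{(2)},e_2^{(2)}$. These are tangent to $Q_M=\sT^2M|_{M'}$, and their span is closed under brackets because $[e_1,e_2]=-e_2$. So we have an infinitesimally multiplicative weighting along $A'=\sT S^1$. The only Lie subgroupoid of $G$ with this algebroid is $H=S^1\times S^1$.

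The generator of $\pi_1(H_x)$ is obtained from the flow of $2\pi e_1$, cut off away from the circle. At time one this flow sends $(\vartheta,y)$ to $(\vartheta,\mathrm{e}^{2\pi}y)$. Hence $u^1=0$ and $u^2=(\mathrm{e}^{2\pi}-1)y$, and \eqref{eq:hol} fails on the curve $y=\tau$. No multiplicative weighting of $G$ integrates this one. The analogue of Theorem~\ref{thm:BGG} for filtrations thus requires simple connectivity of the source fibres of $H$, and that of the source fibres of $G$ is not enough.
\end{Example}

\begin{thebibliography}{99}\small

\bibitem{BHM} Bia{\l}ynicki-Birula A., Hochschild G., Mostow G.D., Extensions of representations of algebraic linear groups, \emph{Amer. J. Math.} \textbf{85} (1963), 131--144.

\bibitem{Br} Brahic O., Extensions of Lie brackets, \emph{J. Geom. Phys.} \textbf{60} (2010), 352--374, arXiv:0810.1462.

\bibitem{BCO} Brahic O., Cabrera A., Ortiz C., Obstructions to the integrability of $\VB$-algebroids, \emph{J. Symplectic Geom.} \textbf{16} (2018), 439--483, arXiv:1403.1990.

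\bibitem{BZ} Brahic O., Zhu C., Lie algebroid fibrations, \emph{Adv. Math.} \textbf{226} (2011), 3105--3135, arXiv:1001.4904.

\bibitem{BGG} Bruce A.J., Grabowska K., Grabowski J., Graded bundles in the category of Lie groupoids, \emph{SIGMA} \textbf{11} (2015), 090, arXiv:1502.06092.

\bibitem{BGV} Bruce A.J., Grabowski J., Vitagliano L., Representations up to homotopy from weighted Lie algebroids, \emph{J. Lie Theory} \textbf{28} (2018), arXiv:1705.02114.

\bibitem{BCdH} Bursztyn H., Cabrera A., del Hoyo M., Vector bundles over Lie groupoids and algebroids, \emph{Adv. Math.} \textbf{290} (2016), 163--207, arXiv:1410.5135.

\bibitem{CF} Crainic M., Fernandes R.L., Integrability of Lie brackets, \emph{Ann. of Math.} \textbf{157} (2003), 575--620, arXiv:math/0105033.

\bibitem{GR} Grabowski J., Rotkiewicz M., Graded bundles and homogeneity structures, \emph{J. Geom. Phys.} \textbf{62} (2012), 21--36.

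\bibitem{GM} Gracia-Saz A., Mehta R.A., Lie algebroid structures on double vector bundles and representation theory of Lie algebroids, \emph{Adv. Math.} \textbf{223} (2010), 1236--1275.

\bibitem{Ho} Hochschild G., Cohomology classes of finite type and finite dimensional kernels for Lie algebras, \emph{Amer. J. Math.} \textbf{76} (1954), 763--778.

\bibitem{Hu} Hudson D., On multiplicative weightings for Lie groupoids and Lie algebroids, Ph.D. Thesis, University of Toronto, 2024, arXiv:2508.10276.

\bibitem{Lo} Loizides Y., Weightings and Lie groupoids, arXiv:2609.03731.

\bibitem{LM} Loizides Y., Meinrenken E., Differential geometry of weightings, \emph{Adv. Math.} \textbf{424} (2023), 109072, arXiv:2010.01643.

\bibitem{Me} Meinrenken E., An introduction to weightings along submanifolds, arXiv:2601.10021.

\bibitem{MM} Moerdijk I., Mr\v{c}un J., On integrability of infinitesimal actions, \emph{Amer. J. Math.} \textbf{124} (2002), 567--593.

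\end{thebibliography}

\end{document}
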